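\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\hel}{\mathsf h}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\sd}{sd}

\title{The dynamic Kyle model with steep discounting\\ has one equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Kyle's (1985) Gaussian insider-trading model with $N\le\infty$
auctions, noise standard deviations $\sigma_n$ and discount factors $d_n$.
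We prove that there is an absolute constant $r>0$ such that, if
\[
d_{n+1}\sigma_{n+1}\le r\,d_n\sigma_n\qquad\text{for every }n<N,
\]
then the linear equilibrium is the only equilibrium. Strategies and pricing
rules may be arbitrary Borel functions of the history, and orders may be
randomised. This confirms Kyle's conjecture that there are no nonlinear
equilibria, for every number of auctions and an open set of auction schedules.
The proof shows that, under a non-Gaussian prior, the squared distance from any
equilibrium to Kyle's is at most a constant times the relative entropy of the
prior. For two equal auctions without discounting, we prove that the linear
equilibrium is isolated.
\end{abstract}

\tableofcontents

\section{Introduction}

In the sequential-auction model of Kyle \cite{Kyle}, an insider learns the
asset value
\[
V\sim N(\mu,\tau^2),\qquad\tau>0,
\]
and trades in $N$ auctions, where we allow $1\le N\le\infty$. At auction $n$
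she submits the order $X_n=\phi_n(V,Y_1,\dots,Y_{n-1},\omega_n)$. Market makers
see the order flow
\[
Y_n=X_n+U_n,\qquad U_n\sim N(0,\sigma_n^2),\quad\sigma_n>0,
\]
and quote the price $P_n=P_n(Y_1,\dots,Y_n)$. The randomisers $\omega_n$ are
uniform on $[0,1]$, and $V$, the $U_n$ and the $\omega_n$ are independent. The
\emph{strategy} $(\phi_n)$ and the \emph{pricing rule} $(P_n)$ are arbitrary
Borel functions.\footnote{As in \cite{CL,KL}, the insider observes past order
flows. In \cite{Kyle} she observes past prices. The two carry the same
information in the linear equilibrium.} Profit at auction $n$ is multiplied by
a factor $d_n>0$. Kyle takes $d_n=1$. One may also read $d_n$ as the
probability that the insider's information is still private, as in the
random-deadline models of \cite{BB04,CS}.

An \emph{equilibrium} is a strategy and a pricing rule with the following two
properties.
\begin{enumerate}
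\item \emph{Profit maximisation.} There are Borel functions $W_n$ with values
in $[0,\infty]$ such that, for every $n$ and Lebesgue-almost every
$(v,\mathbf y,\omega)\in\R\times\R^{n-1}\times[0,1]$, the order
$\phi_n(v,\mathbf y,\omega)$ maximises
\[
x\longmapsto\E\bigl[d_nx\bigl(v-P_n(\mathbf y,x+U_n)\bigr)
+W_n(v,\mathbf y,x+U_n)\bigr],
\]
and the maximum is $W_{n-1}(v,\mathbf y)$. If $N<\infty$, then $W_N=0$. If
$N=\infty$, then $\liminf_n\E[W_n(V,Y_1,\dots,Y_n)]=0$.
\item \emph{Market efficiency.} $P_n=\E[V\mid Y_1,\dots,Y_n]$ almost surely,
for every $n$.
\end{enumerate}
Thus $W_n$ is the expected profit from the auctions after $n$. For finite $N$,
the first property asks only that no deviation at a single auction be
profitable.

\emph{Kyle's linear equilibrium} is given by $P_0=\mu$, $\tau_0=\tau$ and
\begin{equation}\label{eq:kyle}
X_n=\beta_n\sigma_n\frac{V-P_{n-1}}{\tau_{n-1}},\qquad
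P_n=P_{n-1}+\lambda_n\tau_{n-1}\frac{Y_n}{\sigma_n},\qquad
\tau_n^2=\frac{\tau_{n-1}^2}{1+\beta_n^2},
\end{equation}
with coefficients recalled in Section~\ref{sec:coef}. Kyle proved that it is
the only linear equilibrium and conjectured that there are no others. We prove
the conjecture when each auction carries much less weight than its predecessor.

\begin{theorem}\label{thm:main}
There is an absolute constant $r>0$ with the following property. Let
$1\le N\le\infty$, and suppose that
\begin{equation}\label{eq:ratio}
d_{n+1}\sigma_{n+1}\le r\,d_n\sigma_n\qquad\text{for every }n<N.
\end{equation}
Then an equilibrium exists, and every equilibrium satisfies \eqref{eq:kyle}
almost surely for every $n$.
\end{theorem}

Condition \eqref{eq:ratio} covers Kyle's undiscounted model when the intervals
between auctions shrink fast enough. It also covers equally spaced auctions,
with a finite or infinite horizon, when the hazard of a public announcement is
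high enough. In these markets the whole path of price impact is determined by
the primitives, with no appeal to linearity as a selection rule.

One cannot prove Theorem~\ref{thm:main} by applying a one-period uniqueness
theorem backwards. A nonlinear first order leaves non-Gaussian posteriors, and
the profits that these offer later might sustain the nonlinear order. We
therefore bound the effect of an arbitrary change of prior. Let $\varrho$ be
the standard normal density, and define the order and price errors
\[
\xi:=\frac{X_1}{\sigma_1}-\beta_1V,\qquad
e:=P_1-\lambda_1\Bigl(\beta_1V+\frac{U_1}{\sigma_1}\Bigr).
\]

\begin{theorem}\label{thm:stab}
Assume \eqref{eq:ratio}, and let $V$ have any everywhere positive density $\pi$
with finite variance. Every equilibrium satisfies
\[
\E[\min\{1,\xi^2\}]+\E[e^2]\le C\int\pi\log\frac\pi\varrho,
\]
where $C$ is an absolute constant.
\end{theorem}

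These results do not settle Kyle's conjecture in full. The constant $r$ is
small, and one step of the proof uses compactness, so we obtain no numerical
value for it. For $N\ge2$ equal auctions without discounting, global uniqueness
remains open. For $N=2$ we show that any counterexample must be a definite
distance from the linear equilibrium.

\begin{theorem}\label{thm:two}
Let $N=2$, let $d_2\sigma_2\le d_1\sigma_1$, and let $V$ be standard normal.
There is $\eps_0>0$ such that every equilibrium with
$\E[\min\{1,\xi^2\}]+\E[e^2]\le\eps_0$ satisfies \eqref{eq:kyle}.
\end{theorem}

For one auction, partial uniqueness results were obtained by Boulatov, Kyle and
Livdan \cite{BKL} and by McLennan, Monteiro and Tourky \cite{MMT}. Monteiro and
Tourky \cite{MT} proved uniqueness among all Borel strategies. Their theorem is
the closest earlier result, and our proof uses it. For several auctions,
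\c Cetin and Larsen \cite{CL} study policy iteration near the linear
equilibrium, following a one-period robustness result of Boulatov and Bernhardt
\cite{BB15}. K\"uhn and Lorenz \cite{KL} prove existence in mixed strategies
for finitely supported distributions. In continuous time, Back \cite{Back}
proves uniqueness within a class of pricing rules. We know of no earlier
uniqueness theorem for the Gaussian model with $N\ge2$ that leaves the
functional form of strategies and prices unrestricted.

The proof treats the first auction as a one-period market perturbed by a
continuation value. It has three stages.
\begin{enumerate}[label=\roman*.]
\item \emph{Qualitative stability.} If the prior is nearly Gaussian and the
later auctions have little weight, the errors $\xi$ and $e$ are small.
\item \emph{Small-error estimates.} If the errors have size $\eps$, the
expected price is close to linear for orders up to a multiple of
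$\sqrt{\log(1/\eps)}$. A larger order forces a large price error, because
another insider type could copy it. The posteriors, and hence the continuation
values, have squared errors of order $\eps^2$.
\item \emph{A linear error bound.} The market makers' zero-profit condition
sets a positive definite form in $\xi$ and $e$ against the errors in the prior
and in the continuation value. The resulting bound reproduces itself from one
auction to the preceding one.
\end{enumerate}

Section~\ref{sec:prelim} collects auxiliary results, and
Section~\ref{sec:errors} defines the errors that we track.
Sections~\ref{sec:qual}--\ref{sec:linear} carry out the three stages.
Section~\ref{sec:final} proves Theorems~\ref{thm:main} and~\ref{thm:stab}.
Theorem~\ref{thm:two} is proved in Appendix~\ref{app:two}.

\section{Preliminaries}\label{sec:prelim}

The three lemmas of this section are proved in Appendix~\ref{app:prelim}.
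Throughout, $C$ is a positive absolute constant that may change from line to
line, and $\E[Z;A]$ means $\E[Z\mathbf 1_A]$.

\subsection{Normalisation and Kyle's coefficients}\label{sec:coef}

Divide orders at auction $n$ by $\sigma_n$, and profits by $d_1\sigma_1$. Each
$U_n$ is then standard normal, and auction $n$ has \emph{weight}
$w_n=d_n\sigma_n/(d_1\sigma_1)$. An affine change of values and prices makes a
Gaussian $V$ standard. More generally, a \emph{prior} is an everywhere positive
density $\pi$ for $V$ with finite variance.

Write $w:=w_2$, with $w=0$ if $N=1$. Call the weights \emph{steep} if
$w_{n+1}\le w_n/10$ for every $n<N$. We consider only weights that are steep,
or that have $N=2$ and $w\le1$. In both cases $\sum_nw_n\le2$, and for $N\ge2$
the \emph{tail weights} $(w_{n+1}/w)_{n\ge1}$ are steep.

Suppose that the linear equilibrium for the tail weights has value function
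$a'v^2+b'$, with $a',b'\in[0,1]$. If $N=1$, take $a'=b'=0$. Let $s$ be the
unique root in $(0,2^{-1/2}]$ of $1-2s^2=2wa's(1-s^2)$, and put
\begin{equation}\label{eq:coef}
\theta=s^2,\quad c=\sqrt{1-\theta},\quad\beta=\frac sc,\quad\lambda=sc,\quad
a=\frac1{2\beta},\quad b=wc(a'\theta+b').
\end{equation}
Note that $\beta\lambda=\theta$ and $\beta c^2=\lambda$. For standard normal
$U$, expanding the squares gives
\begin{equation}\label{eq:bellman}
x(v-\lambda x)+wc\,\E\Bigl[a'\Bigl(\frac{v-\lambda(x+U)}c\Bigr)^2+b'\Bigr]
=av^2+b-\frac\beta2(x-\beta v)^2.
\end{equation}
For $N=1$ we get $\theta=a=1/2$ and $b=0$. In all our cases $2wa'\le1$, and so
\begin{equation}\label{eq:range}
\tfrac4{13}\le\theta\le\tfrac12,\qquad\tfrac23\le\beta\le1,\qquad
\lambda\le\tfrac12,\qquad a,b\in[0,1],\qquad 1-2\theta\le2w.
\end{equation}

For finite $N$, this backward recursion defines $\beta_n$ and $\lambda_n$. For
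$N=\infty$, fix a solution of the recursion obtained as a diagonal limit of
finite-horizon solutions. If $V$ is standard normal, its law given
$\beta V+U=y$ is $N(\lambda y,c^2)$. Together with \eqref{eq:bellman}, this
shows that \eqref{eq:kyle} is an equilibrium. The terminal condition for
$N=\infty$ holds because $\E[W_n]\le2w_{n+1}$.

\subsection{Gaussian smoothing and accounting}

Let $F(x):=\E[P_1(x+U)]$, and let $\mathrm{He}_k$ be the $k$th probabilists'
Hermite polynomial. For a Gaussian prior, stronger regularity than the
following was proved in \cite{MMT}.

\begin{lemma}\label{lem:smooth}
Assume market efficiency, and choose $M$ with $\Prob(|X_1|\le M)\ge1/2$. The
density $p$ of $Y_1$ satisfies $p(y)\ge\varrho(|y|+M)/2$. For $k,T\ge0$,
\begin{equation}\label{eq:tailP}
\Bigl(\int_{|y|\ge T}|P_1(y)|\exp(k|y|)\varrho(y)\dd y\Bigr)^2
\le2\,\E[V^2]\int_{|y|\ge T}\frac{\exp(2k|y|)\varrho(y)^2}{\varrho(|y|+M)}\dd y
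<\infty.
\end{equation}
The function $F$ is smooth, and $F^{(k)}(x)=\E[\mathrm{He}_k(U)P_1(x+U)]$ for
every integer $k\ge0$.
\end{lemma}

Applied after almost every history, the lemma shows that the expectations in
the definition of equilibrium are well defined. The next lemma extends the
accounting identity of \cite{MT} to several auctions and to strategies that
need not be monotone.

\begin{lemma}\label{lem:account}
In every equilibrium, $\E[W_n]\le\sd(\pi)\sum_{k>n}w_k$, and
\[
\E[W_{n-1}]=w_n\E[U_nP_n]+\E[W_n],
\]
where $W_n$ is evaluated at $(V,Y_1,\dots,Y_n)$.
\end{lemma}

\subsection{Distance from the Gaussian prior}

For probability densities $q,q'$ on one space, let
$\hel(q,q')^2:=\int(\sqrt q-\sqrt{q'})^2$. The Hellinger distance $\hel$ is a
metric and does not increase on passing to marginals. Put
$\ell(t):=(\log t-1)^+$ and
\[
D(\pi):=\hel(\pi,\varrho)^2+\int\min\{1+v^2,\ell(\pi/\varrho)\}\,\pi(v)\dd v.
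\]
This is a capped relative entropy. The cap limits the cost of very concentrated
posteriors. The following facts are elementary.

\begin{lemma}\label{lem:hel}
Let $q,q'$ be positive probability densities, and let $\hel=\hel(q,q')$.
\begin{enumerate}[label=(\roman*)]
\item For bounded $u$, we have $\|u\|_{L^2(q)}\le\|u\|_{L^2(q')}+\hel\sup|u|$
and
\[
\Bigl|\int u\,(q-q')\Bigr|\le\hel\,\bigl(\|u\|_{L^2(q)}+\|u\|_{L^2(q')}\bigr).
\]
\item $\int_{\{\log(q/q')>1\}}q+\int\ell(q'/q)\,q\le C\hel^2$.
\item $\int_{|v|>R}(1+v^2)\pi\le C\bigl(D(\pi)+\exp(-0.49R^2)\bigr)$ for every
$R\ge0$.
\item $D(\pi)\le2\int\pi\log(\pi/\varrho)$.
\end{enumerate}
\end{lemma}

\subsection{The one-period theorem}

\begin{theorem}[Monteiro and Tourky {\cite[Lemma B.1]{MT}}]\label{thm:MT}
Let $V,U$ be independent and standard normal, and let $\phi,P$ be Borel
functions with $P(\phi(V)+U)=\E[V\mid\phi(V)+U]$ almost surely. Suppose that
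$\phi(v)$ maximises $x\mapsto\E[x(v-P(x+U))]$ for almost every $v$. Then
$\phi(v)=v$ and $P(y)=y/2$ almost everywhere.
\end{theorem}

\section{Order, price and value errors}\label{sec:errors}

Fix the weights, a prior $\pi$ and an equilibrium. We drop the index $1$ from
$X_1,U_1,Y_1,P_1$ and $\omega_1$. A \emph{type} is a pair $(v,\omega)$, and
$\E_*$ is conditional expectation given the type. Write
\[
W:=W_0,\qquad G:=W_1,\qquad H:=\E_*[G(V,Y)].
\]
Because $G\ge0$, for almost every type,
\begin{equation}\label{eq:myopic}
W(V)=X\bigl(V-F(X)\bigr)+H,\qquad
W(V)\ge x\bigl(V-F(x)\bigr)\quad\text{for every }x\in\R.
\end{equation}

\subsection{The error functional}

The order and price errors are $\xi=X-\beta V$ and $e=P(Y)-\theta V-\lambda U$.
Define also
\[
f(x):=F(x)-\lambda x,\qquad\Delta(v):=W(v)-av^2-b,\qquad
\bar e:=\E_*[e],\qquad m:=\E_*[e^2]^{1/2}.
\]
We have $e=P(Y)-\lambda Y+\lambda\xi$. Lemma~\ref{lem:smooth} gives
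$\E_*[Ue]=f'(X)$ and $\E_*[(U^2-1)e]=f''(X)$. Hence, by Bessel's inequality,
\begin{equation}\label{eq:bessel}
\bar e=f(X)+\lambda\xi=F(X)-\theta V,\qquad
\bar e^2+f'(X)^2+\tfrac12f''(X)^2\le m^2.
\end{equation}

For $t\ge0$, let $\psi(t):=t^2/(1+t)$ and $\Theta(t):=\exp(t/200)-1-t/200$.
Both are convex, increasing and zero at zero. We shall use
\[
(t-1)^+\le\psi(t)\le\min\{t,t^2\},\qquad\min\{1,t\}^2\le2\psi(t),\qquad
\psi(t+t')\le2\psi(t)+2\psi(t').
\]
The \emph{error} of the equilibrium is
\[
\cE:=\E[\min\{1,\xi^2\}]+\E[e^2]+\int\psi(\Delta^+)\,\pi
+\int\Theta(\Delta^-)\,\varrho.
\]
Excess value is measured under the actual prior, and shortfall under the
Gaussian one. This asymmetry matters, because types that the market considers
nearly impossible may have very large values.

We have $\E[e^2]\le C(1+\E[V^2])$, $\Delta^+\le W$ and $\Delta^-\le1+v^2$.
Lemmas~\ref{lem:account} and~\ref{lem:hel}(iii) therefore give an absolute
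constant $C_0$ with
\begin{equation}\label{eq:trivial}
\cE\le C_0\bigl(1+D(\pi)\bigr).
\end{equation}

\subsection{The continuation}

Let $\pi_y$ be the density of $V$ given $Y=y$. For almost every $y$, the later
auctions form an equilibrium with prior $\pi_y$. This follows from Fubini's
theorem, and from Fatou's lemma for the terminal condition. Change variable to
\[
\zeta=\zeta(v,y):=(v-\lambda y)/c
\]
and divide profits by $wc$. The result is an equilibrium for the tail weights.
Let $D_y$ be the value of $D$ at the density of $\zeta$ given $Y=y$. Let
$\cE_y$ be the error of this equilibrium, and $g(v,y)$ its function $\Delta$
evaluated at $\zeta$. If $N=1$, put $\cE_y=0$ and $g=0$. Then
\begin{equation}\label{eq:G}
G(v,y)=wc\bigl(a'\zeta^2+b'+g(v,y)\bigr),\qquad g^-\le1+\zeta^2.
\end{equation}
By \eqref{eq:bellman}, the payoff of value $v$ from the first order $x$ is
\begin{equation}\label{eq:J}
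av^2+b+j_v(x)+wc\,\E[g(v,x+U)],\qquad
j_v(x):=-\frac\beta2(x-\beta v)^2-xf(x).
\end{equation}

\subsection{The zero-profit identity}

For one auction and a Gaussian prior, the term $m^2/\lambda$ below has the same
mean as one half of the square used in \cite{MT} to bound the noise traders'
loss.

\begin{lemma}\label{lem:Phi}
The random variable $\Phi:=\E_*[(V-P(Y))(Y-P(Y)/\lambda)]$ is integrable and
has mean zero. With $S(v):=f'(\beta v)-vf(\beta v)/\beta$,
\begin{align}
\Phi&=W(V)-H-\lambda V^2+f'(X)+\frac{m^2}\lambda
-\frac{1-2\theta}\lambda V\bar e\label{eq:Phi1}\\
&=\frac{j_V(X)-j_V(\beta V)}{\beta^2}+\frac{m^2}\lambda+f'(X)-f'(\beta V)+S(V)
\notag\\
&\qquad+\Bigl(\frac1{2\beta}-\lambda\Bigr)\xi^2
+\Bigl(\frac1{\beta^2}-1\Bigr)\xi f(X).\label{eq:Phi2}
\end{align}
\end{lemma}

\begin{proof}
We have $\E_*[(V-P)Y]=W(V)-H-\E_*[UP]$, where $\E_*[UP]=\lambda+f'(X)$. This is
integrable with mean zero by Lemma~\ref{lem:account}. Market efficiency gives
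$\E[(V-P)P]=0$. Thus $\E[\Phi]=0$.

Since $P=\theta V+\lambda U+e$ and $V-P=c^2V-\lambda U-e$,
\[
\E_*[(V-P)P]=\lambda^2V^2+(1-2\theta)V\bar e-\lambda^2-2\lambda f'(X)-m^2.
\]
This proves \eqref{eq:Phi1}. Next,
\[
W(V)-H-\lambda V^2=(1-2\theta)V\xi-\lambda\xi^2-Xf(X).
\]
Substitute this and $\bar e=f(X)+\lambda\xi$ into \eqref{eq:Phi1}, and use
$(1-2\theta)V/\lambda=(\beta^{-2}-1)(X-\xi)$. We obtain
\[
\Phi=-\lambda\xi^2-\beta^{-2}Xf(X)+(\beta^{-2}-1)\xi f(X)+f'(X)+m^2/\lambda.
\]
The definition of $j_V$ turns this into \eqref{eq:Phi2}.
\end{proof}

\section{Qualitative stability}\label{sec:qual}

This is the only place where Theorem~\ref{thm:MT} is used.

\begin{proposition}\label{prop:qual}
For every $\eps_1>0$ there is $\eta>0$ such that, for steep weights with
$w\le\eta$ and priors with $D(\pi)\le\eta$, every equilibrium satisfies
$\E[\min\{1,\xi^2\}]+\E[e^2]\le\eps_1^2$.
\end{proposition}

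\begin{proof}
Take a sequence of equilibria, indexed by $i$, along which $w\to0$ and
$D(\pi_i)\to0$. It suffices to show that the errors tend to zero along a
subsequence. We have $\beta\to1$ and $\theta,\lambda\to1/2$. By
Lemma~\ref{lem:hel}(iii),
\begin{equation}\label{eq:conv}
\int(1+v^2)|\pi_i-\varrho|\longrightarrow0.
\end{equation}

Let $u_i(v):=\sup_xx(v-F_i(x))$. These functions are convex and nonnegative.
By \eqref{eq:myopic} and Lemma~\ref{lem:account}, $\int u_i\pi_i$ is bounded.
With \eqref{eq:conv} and convexity, this bounds the $u_i$ locally uniformly.
Along a subsequence, they converge locally uniformly to a convex function $u$.

Lemma~\ref{lem:account} also gives $\E[H_i]\to0$. Along a further subsequence,
$H_i\to0$ for almost every type. By \eqref{eq:myopic},
\begin{equation}\label{eq:almost}
u_i(v)-H_i\le X_i\bigl(v-F_i(X_i)\bigr)\le u_i(v).
\end{equation}
Hence $u_i(v')\ge u_i(v)-H_i+X_i(v'-v)$ for every $v'$. It follows that
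$X_i\to\phi(v)$ for almost every type, where $\phi$ is the right derivative of
$u$.

Use the versions of $P_i$ given by Bayes' formula. The function $\varrho$ is
bounded and Lipschitz, so by \eqref{eq:conv} their numerators and denominators
converge uniformly. Thus $P_i$ converges locally uniformly to the continuous
efficient pricing rule $P_\infty$ for $\phi$ and the prior $\varrho$. The bound
\eqref{eq:tailP} holds with one $M$ for all large $i$. Therefore $F_i$
converges locally uniformly to $F_\infty(x):=\E[P_\infty(x+U)]$.

Passing to the limit in \eqref{eq:almost} shows that $\phi(v)$ maximises
$x(v-F_\infty(x))$ for almost every $v$. By Theorem~\ref{thm:MT}, $\phi(v)=v$
and $P_\infty(y)=y/2$. Hence $\xi_i$ and $e_i$ tend to zero in probability. By
\eqref{eq:conv} and conditional Jensen, $V^2$ and $P_i(Y_i)^2$ are uniformly
integrable along the sequence. So $\E[e_i^2]\to0$.
\end{proof}

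\section{Small-error estimates}\label{sec:small}

We keep the notation of Section~\ref{sec:errors} and assume that, for some
$K,\delta\ge0$,
\begin{equation}\label{eq:hyp}
\cE_y\le KD_y+\delta\qquad\text{for almost every }y.
\end{equation}
Fix a number $\bar D\ge D(\pi)+w\delta$, and define $\eps$ by
\[
\eps^2:=\bar D+\E[\min\{1,\xi^2\}]+\E[e^2].
\]
In this section $\eps$ is positive and below a threshold that depends only on
an upper bound for $w(1+K)$. The constants $C$ do not depend on $K$ or
$\delta$. Put
\[
R:=\sqrt{4.1\log(1/\eps)},\qquad\kappa:=2.04\lambda,
\]
so that $1.02\beta\le\kappa\le1.02$. Divide the types into \emph{near},
\emph{far} and \emph{outer} types:
\[
\cN:=\{|V|\le R,\ |X|\le\kappa R\},\quad
\cF:=\{|V|\le R,\ |X|>\kappa R\},\quad\cO:=\{|V|>R\}.
\]
On $\cF$ we have $|\xi|\ge1$. This and Lemma~\ref{lem:hel}(iii) give
\begin{equation}\label{eq:mass}
\Prob(\cF)\le\eps^2,\qquad
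\E[1+V^2;\cO]\le C(\bar D+\eps^{2.009})\le C\eps^2.
\end{equation}
Because $\hel(\pi,\varrho)\le\eps$, Lemma~\ref{lem:hel}(i) gives
\begin{equation}\label{eq:interval}
\int_I\pi\ge\frac14\int_I\varrho\ge\eps^{1.9}
\qquad\text{for every unit interval }I\subset[-0.96R,0.96R].
\end{equation}

\subsection{The expected price}

\begin{lemma}\label{lem:price}
For $0\le k\le3$,
\begin{align}
(1+|x|)|f^{(k)}(x)|&\le\eps^{1/50}&&\text{if }|x|\le\kappa R,\label{eq:sup}\\
(1+|x|)|f^{(k)}(x)|&\le C\eps\exp(v^2/5)&&
\text{if }|v|\le R\text{ and }|x-\beta v|\le1.\label{eq:weighted}
\end{align}
\end{lemma}

\begin{proof}
Let $|x|\le\kappa R$ and $v_0:=2\beta x/(1+2\beta^2)$, so that
$|v_0|\le0.73R$. Apply \eqref{eq:interval} and Markov's inequality on
$I=[v_0,v_0+1]$. There is a type with value in $I$ for which
\[
\xi^2+m^2\le\min\bigl\{1,\ C\eps^2\exp(v_0^2/2+|v_0|)\bigr\}.
\]
Let $x_0$ be its order and $t:=x-x_0$. Then $|t-x/(1+2\beta^2)|\le2$. For this
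type, $P(x_0+U)-\lambda(x_0+U)=e-\lambda\xi$. Shifting the Gaussian density in
Lemma~\ref{lem:smooth} gives
\[
f^{(k)}(x)=\E_*\bigl[\mathrm{He}_k(U-t)\exp(tU-t^2/2)\,(e-\lambda\xi)\bigr].
\]
By Cauchy--Schwarz,
\[
|f^{(k)}(x)|\le C(1+|t|)^3\exp(t^2/2)(m+|\xi|)
\le C\eps\exp\Bigl(\frac{x^2}{2+4\beta^2}+C|x|\Bigr).
\]
Since $\beta^2/(2+4\beta^2)\le1/6$ and $\beta R+1\le\kappa R$, this proves
\eqref{eq:weighted}. For \eqref{eq:sup}, note that
\[
\frac{\kappa^2R^2}{2+4\beta^2}
\le8.54\,\frac{\theta(1-\theta)^2}{1+\theta}\log\frac1\eps
\le0.97\log\frac1\eps.
\]
The last step holds because the fraction decreases on $[4/13,1/2]$ and is less
than $0.113$ at $4/13$.
\end{proof}

\subsection{The posteriors}

Set
\[
A:=\eps^2+\E[\xi^2;\cN]+R^2\,\Prob(\cF).
\]
Clearly $A\le CR^2\eps^2$. Lemma~\ref{lem:far} will remove the factor $R^2$.
For $t\in[0,1]$, define densities in $(v,\omega,y)$ by
\[
q^t:=\pi(v)\,\varrho(y-\beta v-t\xi),\qquad
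q_*:=\varrho(v)\,\varrho(y-\beta v).
\]
Thus $q^1$ describes the equilibrium and $q_*$ describes Kyle's. Two
unit-variance normal laws whose means differ by $z$ have squared Hellinger
distance $2-2\exp(-z^2/8)$. Hence
\begin{equation}\label{eq:helq}
\hel(q^t,q_*)\le C\eps.
\end{equation}

\begin{lemma}\label{lem:post}
For every $t\in[0,1]$,
\begin{equation}\label{eq:ent}
\int_{\cN}\min\{1+\zeta^2,\ell(q^t/q_*)\}\,q^t\le CA.
\end{equation}
Moreover,
\begin{equation}\label{eq:post}
\E[D_Y;|Y|\le5R]+\E[1+V^2;|Y|>5R]\le CA.
\end{equation}
\end{lemma}

\begin{proof}
For at most three positive numbers $t_i$,
\begin{equation}\label{eq:subadd}
\ell\Bigl(\prod_it_i\Bigr)\le\sum_i\ell(t_i)
+2\cdot\mathbf 1\Bigl\{\log\prod_it_i>1\Bigr\}.
\end{equation}
Under $q^t$, the variable $U=y-\beta v-t\xi$ is standard normal and independent
of the type, and
\[
\zeta=cv-s(t\xi+U),\qquad
\frac{q^t}{q_*}=\frac\pi\varrho\,\exp\bigl(t\xi U+t^2\xi^2/2\bigr).
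\]
Because $(z-1)^+\le z^2/4$, the value of $\ell$ at the exponential factor is at
most $\xi^2(U^2+2)/4$. Also $1+\zeta^2\le C(1+U^2)(1+v^2)+C\xi^2$. By
\eqref{eq:subadd}, the minimum in \eqref{eq:ent} is at most
\[
C(1+U^2)\bigl(\min\{1+v^2,\ell(\pi/\varrho)\}+\xi^2\bigr)
+2\cdot\mathbf 1\{\log(q^t/q_*)>1\}.
\]
Now \eqref{eq:ent} follows from \eqref{eq:helq} and Lemma~\ref{lem:hel}(ii).

A near type has $|Y|>5R$ only if $|U|>3R$. With \eqref{eq:mass}, this bounds
the second term of \eqref{eq:post}.

For the first term, write $q_*=p_*(y)\gamma_y(v)$, where $\gamma_y$ is the
$N(\lambda y,c^2)$ density, and let $\bar q:=\int q^1\dd\omega=p(y)\pi_y(v)$.
Then
\[
D_y=\hel(\pi_y,\gamma_y)^2+\int\min\{1+\zeta^2,\ell(\pi_y/\gamma_y)\}\,\pi_y.
\]
By \eqref{eq:helq}, $\hel(p,p_*)\le C\eps$, and the densities $q^1$, $\bar q$,
$q_*$ and $p(y)\gamma_y(v)$ are within $C\eps$ of one another. In particular,
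$\E[\hel(\pi_Y,\gamma_Y)^2]=\hel(\bar q,p\gamma)^2\le C\eps^2$.

On $\{|Y|\le5R\}$ we have $1+\zeta^2\le C(R^2+V^2)$. So far and outer types
contribute at most $CA$ to the mean of the remaining term. For near types,
apply \eqref{eq:subadd} to
\[
\frac{\pi_y}{\gamma_y}=\frac{q^1}{q_*}\cdot\frac{\bar q}{q^1}\cdot\frac{p_*}p.
\]
The first factor contributes at most $CA$, by \eqref{eq:ent}. The other two
factors and the indicator contribute at most $C\eps^2$, by
Lemma~\ref{lem:hel}(ii).
\end{proof}

\subsection{The continuation value}

\begin{lemma}\label{lem:cont}
Let $B:=(1+K)A+\delta$. Then
\begin{enumerate}[label=(\roman*)]
\item $\int\psi(g^+)\,q^1+\int\Theta(g^-)\,q_*\le CB$;
\item $\E[H;\cF\cup\cO]\le CwB$;
\item $\int_{\cN}g\,q^1-\int_{\cN}g\,q^t\le CB$ for every $t\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Lemma~\ref{lem:account}, applied to the continuation,
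gives $\E[G\mid Y]\le2w\sd(\pi_Y)\le Cw\,\E[1+V^2\mid Y]$. By \eqref{eq:post},
\begin{equation}\label{eq:remote}
\E[G;|Y|>5R]\le CwA.
\end{equation}

(i) On $\{|Y|\le5R\}$, bound the conditional mean of $\psi(g^+)$ by
\eqref{eq:hyp} and use \eqref{eq:post}. Elsewhere, use $\psi(g^+)\le G/(wc)$
and \eqref{eq:remote}. This bounds the first integral.

For the second, let $n(y):=\int\Theta(g^-)\gamma_y$. By \eqref{eq:G} and
\eqref{eq:hyp}, $n(y)\le\min\{C,KD_y+\delta\}$. So $\int np\le CB$ by
\eqref{eq:post}. Lemma~\ref{lem:hel}(i), applied to $\sqrt n$, gives
$\int np_*\le CB$.

(ii) On $\{|Y|\le5R\}$, \eqref{eq:G} gives $G\le Cw(R^2+V^2)+w\psi(g^+)$.
Combine this with (i), \eqref{eq:mass} and \eqref{eq:remote}.

(iii) Let $\tilde g:=\max\{-1,\min\{g,1\}\}$. Then
\[
\tilde g-(g^--1)^+\le g\le\tilde g+\psi(g^+).
\]
The squares of $\tilde g^+$ and $\tilde g^-$ are at most $2\psi(g^+)$ and
$C\Theta(g^-)$. By (i), \eqref{eq:helq} and Lemma~\ref{lem:hel}(i), the
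function $\tilde g$ has norm at most $C\sqrt B$ in both $L^2(q^1)$ and
$L^2(q^t)$. Hence
\[
\Bigl|\int_{\cN}\tilde g\,(q^1-q^t)\Bigr|\le C\eps\sqrt B\le CB.
\]

It remains to bound $\int_{\cN}(g^--1)^+q^t$. Where
$\ell(q^t/q_*)\le g^-/400$, we have
\[
(g^--1)^+q^t\le(g^--1)^+\exp(1+g^-/400)\,q_*\le C\Theta(g^-)\,q_*.
\]
Elsewhere, $g^-\le400\min\{1+\zeta^2,\ell(q^t/q_*)\}$. Part (i) and
\eqref{eq:ent} complete the proof.
\end{proof}

\subsection{Far orders}

\begin{lemma}\label{lem:far}
On $\cF$ we have $|\bar e|\ge R/300$. Consequently, $A\le C\eps^2$ and
\begin{equation}\label{eq:wB}
wB\le Cw(1+K)\eps^2+\bar D.
\end{equation}
\end{lemma}

\begin{proof}
Let $I:=[1.9\theta R,1.9\theta R+1]$. By Lemma~\ref{lem:cont}(i) and Markov's
inequality, the types with $w\,\E_*[\psi(g^+)]>1$ have probability at most
\[
CwB\le C\bigl(w(1+K)R^2+1\bigr)\eps^2.
\]
Compare this and \eqref{eq:mass} with \eqref{eq:interval}. There is a near type
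with value $v_1\in I$ that satisfies \eqref{eq:myopic} and has
$w\,\E_*[\psi(g^+)]\le1$. By \eqref{eq:J} and \eqref{eq:sup},
\[
W(v_1)\le\frac{v_1^2}{2\beta}+4.
\]
This type could submit any order $x>\kappa R$. Using \eqref{eq:myopic} and
$\beta\lambda=\theta$, we get
\[
F(x)\ge v_1-\frac{W(v_1)}{\kappa R}
\ge\Bigl(1.9-\frac{1.9^2}{4.08}\Bigr)\theta R-C\ge1.015\,\theta R-C.
\]
A far type with $X>\kappa R$ therefore has $\bar e=F(X)-\theta V\ge R/300$. The
case $X<-\kappa R$ is symmetric.

It follows that $R^2\Prob(\cF)\le C\E[e^2]$. On $\cN$, \eqref{eq:bessel} and
\eqref{eq:sup} give $\lambda|\xi|\le|\bar e|+\eps^{1/50}$, so
$\xi^2\le\min\{1,\xi^2\}+C\bar e^2$. Thus $A\le C\eps^2$, which gives
\eqref{eq:wB}.
\end{proof}

\section{A linear error bound}\label{sec:linear}

In the next proposition, the constant in the conclusion does not depend on the
constant $K$ in the hypothesis. This makes the final result uniform in $N$.

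\begin{proposition}[One-auction step]\label{prop:step}
There are absolute constants $K_*\ge C_0$ and $r_*\in(0,1/10]$ with the
following property. If the weights are steep, $w(1+K)\le r_*$ and
\eqref{eq:hyp} holds, then
\[
\cE\le K_*\bigl(D(\pi)+w\delta\bigr).
\]
\end{proposition}

\begin{proof}
It suffices to prove $\cE\le C\bar D$ for every $\bar D>D(\pi)+w\delta$. Parts
I--IV prove this whenever $r_*$ and $\eps$ are below suitable absolute
constants. That is enough. Indeed, after a further reduction of $r_*$,
Proposition~\ref{prop:qual} gives an absolute $D_*>0$ such that $\eps$ is small
enough whenever $\bar D\le D_*$. If $\bar D>D_*$, use \eqref{eq:trivial}.

\medskip\noindent\emph{Part I. Near types.}
Fix a near type, write $j=j_V$, and let $X':=\beta V+\frac34\xi$. The order $X$
is at least as profitable as $X'$, so \eqref{eq:J} gives
\[
j(X')-j(X)\le T:=wc\,\E_*\bigl[g(V,X+U)-g(V,X'+U)\bigr].
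\]
By Lemma~\ref{lem:cont}(iii) with $t=3/4$, we have $\E[T;\cN]\le CwB$.

By \eqref{eq:sup}, $j''\le-k$ on $[-\kappa R,\kappa R]$, where
$k:=\beta-3\eps^{1/50}$. Hence
\[
j(X')\ge\tfrac34j(X)+\tfrac14j(\beta V)+\tfrac3{32}k\xi^2,
\]
and therefore
\[
j(X)-j(\beta V)\ge\tfrac38k\xi^2-4T.
\]
Taylor's theorem, \eqref{eq:sup} and \eqref{eq:bessel} give
\[
f'(X)-f'(\beta V)\ge\xi f''(X)-\eps^{1/50}\xi^2
\ge-\sqrt2\,|\xi|m-\eps^{1/50}\xi^2.
\]

Insert these bounds in \eqref{eq:Phi2}. By \eqref{eq:range}, we have
$\beta\le1$, $1/\lambda\ge2$, $1/(2\beta)\ge\lambda$ and $\beta^{-2}-1\le Cw$.
Also $|f(X)|\le m+|\xi|$. Thus
\[
\Phi\ge\tfrac38\xi^2-\sqrt2\,|\xi|m+2m^2-C(w+\eps^{1/50})(\xi^2+m^2)
-4\beta^{-2}T+S(V).
\]
The first three terms are a positive definite form, because
$2<4\cdot\frac38\cdot2$. For small $r_*$ and $\eps$,
\begin{equation}\label{eq:near}
\Phi\ge(\xi^2+m^2)/C-4\beta^{-2}T+S(V)\qquad\text{on }\cN.
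\end{equation}

We next bound the mean of $S(V)$. The derivative of $f(\beta v)\varrho(v)$ is
$\beta S(v)\varrho(v)$. Hence
$\bigl|\int_{-R}^RS\varrho\bigr|\le C\varrho(R)\le C\eps^{2.05}$. By
Lemma~\ref{lem:price}, $S\mathbf 1_{[-R,R]}$ is bounded by $C\eps^{1/50}$ and
has norm at most $C\eps$ in $L^2(\varrho)$. By Lemma~\ref{lem:hel}(i),
replacing $\varrho$ by $\pi$ changes its integral by at most
$C\eps\sqrt{\bar D}$. Far types contribute at most $C\eps^{2.02}$. Therefore,
\begin{equation}\label{eq:stein}
\bigl|\E[S(V);\cN]\bigr|\le C\bigl(\eps\sqrt{\bar D}+\eps^{2.009}\bigr).
\end{equation}

\medskip\noindent\emph{Part II. Far and outer types.}
In \eqref{eq:Phi1}, use $|f'(X)|\le m$, $|\bar e|\le m$ and \eqref{eq:range}.
For almost every type,
\[
\Phi\ge W(V)-H-\lambda V^2+m^2-C(1+w^2V^2).
\]
In particular,
\begin{equation}\label{eq:outer}
\Phi\ge W(V)+m^2-H-C(1+V^2)\qquad\text{on }\cO.
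\end{equation}
On $\cF$, the order $\beta V$ in \eqref{eq:myopic} shows that
$W(V)-\lambda V^2+1\ge0$, and Lemma~\ref{lem:far} gives $m\ge R/300$. For small
$r_*$ and $\eps$, we conclude that
\begin{equation}\label{eq:far}
\Phi\ge\bigl(W(V)-\lambda V^2+1\bigr)+\tfrac12m^2-H
\ge\bigl(W(V)+m^2\bigr)/C-H\qquad\text{on }\cF.
\end{equation}

\medskip\noindent\emph{Part III. Summation.}
Let
\[
\Lambda:=\E[\xi^2;\cN]+\E[e^2]+\E[W(V);\cF\cup\cO].
\]
Integrate \eqref{eq:near}, \eqref{eq:outer} and \eqref{eq:far}, and use
$\E[\Phi]=0$. By Lemma~\ref{lem:cont}, \eqref{eq:mass}, \eqref{eq:wB} and
\eqref{eq:stein},
\[
\Lambda\le C\bigl(r_*\eps^2+\bar D+\eps\sqrt{\bar D}+\eps^{2.009}\bigr).
\]
On the other hand, $\Prob(\cF)\le\E[e^2]$ by Lemma~\ref{lem:far}. So the
definition of $\eps$ and \eqref{eq:mass} give
$\eps^2\le C(\Lambda+\bar D+\eps^{2.009})$. For small $r_*$ and $\eps$, these
two inequalities imply
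\begin{equation}\label{eq:closed}
\eps^2+\Lambda+wB\le C\bar D.
\end{equation}

\medskip\noindent\emph{Part IV. The value errors.}
On $\cN$, \eqref{eq:J} gives $\Delta(V)\le|Xf(X)|+w\,\E_*[g^+]$. By convexity
of $\psi$,
\[
\psi(\Delta(V)^+)\le2\bigl(Xf(X)\bigr)^2+2w\,\E_*[\psi(g^+)].
\]
Lemmas~\ref{lem:price} and~\ref{lem:hel}(i) give
\[
\E\bigl[(Xf(X))^2;\cN\bigr]\le\Prob(|\xi|>1)
+\int\min\{1,C\eps^2\exp(2v^2/5)\}\,\pi\le C\eps^2.
\]
On $\cF\cup\cO$, use $\psi(\Delta^+)\le W$. With Lemma~\ref{lem:cont}(i), we
obtain $\int\psi(\Delta^+)\pi\le C(\eps^2+wB+\Lambda)$.

For almost every $|v|\le R$, the order $\beta v$ in \eqref{eq:J} shows that
\[
\Delta(v)^-\le|\beta vf(\beta v)|+w\,\E[g^-(v,\beta v+U)].
\]
By convexity of $\Theta$, \eqref{eq:sup} and $2w\le1$,
\[
\Theta(\Delta(v)^-)\le C\bigl(\beta vf(\beta v)\bigr)^2
+w\,\E\bigl[\Theta(g^-(v,\beta v+U))\bigr].
\]
For $|v|>R$, use $\Delta^-\le1+v^2$. Integrating against $\varrho$, and
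applying \eqref{eq:weighted} and Lemma~\ref{lem:cont}(i), we get
$\int\Theta(\Delta^-)\varrho\le C(\eps^2+wB)$. Thus $\cE\le C\bar D$ by
\eqref{eq:closed}.
\end{proof}

\section{Stability and equilibrium uniqueness}\label{sec:final}

Set
\[
r:=\min\Bigl\{\frac{r_*}{1+K_*},\ \frac1{2K_*}\Bigr\}.
\]

\begin{theorem}[Stability]\label{thm:full}
Let $1\le N\le\infty$, and let $w_{n+1}\le rw_n$ for every $n<N$. For every
prior $\pi$, every equilibrium satisfies $\cE\le K_*D(\pi)$.
\end{theorem}

\begin{proof}
Let $\delta$ be the supremum of $(\cE-K_*D(\pi))^+$ over the given weights and
all their successive tails, over all priors, and over all equilibria. By
\eqref{eq:trivial}, $\delta\le C_0$. Each of these equilibria satisfies
\eqref{eq:hyp} with $K=K_*$ and this $\delta$. Proposition~\ref{prop:step}
gives $\delta\le K_*r\delta\le\delta/2$. Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
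Combine Theorem~\ref{thm:full} with Lemma~\ref{lem:hel}(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence was checked in Section~\ref{sec:coef}. Normalise any equilibrium so
that $\pi=\varrho$. Theorem~\ref{thm:full} gives $\cE=0$, so $X_1=\beta V$ and
$P_1=\lambda Y_1$ almost surely. For almost every $y$, the law of $V$ given
$Y_1=y$ is then $N(\lambda y,c^2)$. The normalised continuation is therefore an
equilibrium for the tail weights with prior $\varrho$, and the same argument
applies to it. Induction on $n$ gives \eqref{eq:kyle} at every auction, once
the original units are restored.
\end{proof}

\appendix

\section{Proofs of the preliminary lemmas}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We have $p(y)=\E[\varrho(y-X_1)]\ge\varrho(|y|+M)/2$ and
$\int P_1^2p\le\E[V^2]$. Cauchy--Schwarz gives \eqref{eq:tailP}. For $x$ in a
compact set, each $x$-derivative of $\varrho(y-x)$ is bounded by a multiple of
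$\exp(k|y|)\varrho(y)$ for some $k$. We may therefore differentiate
$F(x)=\int P_1(y)\varrho(y-x)\dd y$ under the integral sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:account}]
Suppose that $\E[W_n]<\infty$. Let $Z:=V-P_n$. Let $z$ and $H_n$ be the
conditional means of $Z$ and $W_n$ given $(V,Y_1,\dots,Y_{n-1},\omega_n)$.
Profit maximisation gives $w_nX_nz=W_{n-1}-H_n\ge-H_n$. So $X_nz$ has an
integrable negative part.

Let $T_k(x):=\max\{-k,\min\{x,k\}\}$. Market efficiency gives
$\E[T_k(Y_n)Z]=0$, and hence
\[
\E[T_k(X_n)z]=-\E\bigl[(T_k(Y_n)-T_k(X_n))Z\bigr].
\]
The integrand on the right is dominated by $|U_nZ|$. So the right side tends to
$-\E[U_nZ]=\E[U_nP_n]$, which is at most $\sd(\pi)$. The left side tends to
$\E[X_nz]$, by monotone convergence of its positive and negative parts. This
proves the identity and shows that $\E[W_{n-1}]<\infty$.

Now iterate backwards. If $N<\infty$, start from $n=N$. If $N=\infty$, start
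from indices along which $\E[W_n]\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hel}]
(i) The first bound is the triangle inequality for
$u\sqrt q=u\sqrt{q'}+u(\sqrt q-\sqrt{q'})$. The second is Cauchy--Schwarz,
after writing $q-q'=(\sqrt q-\sqrt{q'})(\sqrt q+\sqrt{q'})$.

(ii) Where $\log(q/q')>1$, we have $q\le C(\sqrt q-\sqrt{q'})^2$. Also
$\ell(t)\le C(\sqrt t-1)^2$.

(iii) The set where $\ell(\pi/\varrho)\ge(1+v^2)/200$ contributes at most
$200D(\pi)$. Off that set, $\pi(v)\le C\exp(-0.495v^2)$.

(iv) Both $(\sqrt t-1)^2$ and $t\ell(t)$ are at most $t\log t-t+1$. Put
$t=\pi/\varrho$ and integrate against $\varrho$.
\end{proof}

\section{Two auctions of comparable size}\label{app:two}

When $w$ is not small, Lemma~\ref{lem:cont}(iii) is too crude. For two auctions
we replace it by the square-root argument of \cite{MT}, combined with a change
of measure.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
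Here $\pi=\varrho$, $0<w\le1$ and $a'=1/2$. Thus $wsc^2=1-2\theta$ and
$4/13\le\theta<1/2$. By Theorem~\ref{thm:full} for one auction, \eqref{eq:hyp}
holds with $K=K_*$ and $\delta=0$. Take $\bar D=0$. If $\eps=0$, the first
auction is Kyle's, and then so is the second, by Theorem~\ref{thm:main} for one
auction.

Suppose, then, that there is a sequence of equilibria with $0<\eps\to0$. The
symbol $o(\cdot)$ refers to this sequence. Write
$\langle Z\rangle:=\E[Z;\cN]$ and $\Gamma_n:=\E[U_nP_n]$.
Section~\ref{sec:small} applies. By \eqref{eq:mass} and Lemma~\ref{lem:far},
\begin{equation}\label{eq:negl}
\Prob(\cF)+\E[1+V^2;\cO]=o(\eps^2),\qquad\langle\xi^2\rangle\le C\eps^2.
\end{equation}
We compare the equilibrium with the deviation to the first order $\beta V+\nu$,
where
\[
\nu_0:=-\lambda^{-1}\E\bigl[f(\beta V)\bigm||V|\le R\bigr],\qquad
\nu:=\tfrac34\nu_0.
\]
By \eqref{eq:weighted}, $|\nu_0|\le C\eps$. Put $t:=\xi-\nu$.

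\medskip\noindent\emph{Part I. Market efficiency.}
Let $e_2:=P_2-P_1-(V-P_1)/2-cU_2/2$. Expanding the squares gives
\[
\E[e^2]=(1-2\theta)\E[P_1^2]+\theta-2\lambda\Gamma_1,\qquad
\E[e_2^2]=\tfrac14\bigl(1-\E[P_1^2]+c^2\bigr)-c\Gamma_2.
\]
Add these with weights $1/(2\lambda c^2)$ and $2w/c$. The terms in $\E[P_1^2]$
cancel, and $\E[e_2^2]\ge0$ leaves
\begin{equation}\label{eq:B1}
\frac{\E[e^2]}{2\lambda c^2}\le\beta+wc-(1+\beta^2)\Gamma_1-2w\Gamma_2.
\end{equation}

\medskip\noindent\emph{Part II. The deviation at the first auction.}
We have $\pi_y\le\varrho/p(y)$. Relative entropy with respect to $\varrho$ is
at least half the squared mean, so $P(y)^2/2\le\log(1/p(y))$.
Lemma~\ref{lem:smooth}, with $M=3$, then gives $|f(x)|+|f'(x)|\le C(1+|x|)$. By
Gaussian integration by parts, the deviation earns
\[
\beta-\beta^2\E[F'(\beta V+\nu)]-\nu\,\E[F(\beta V+\nu)]
\]
at the first auction.

By \eqref{eq:negl}, \eqref{eq:sup} and \eqref{eq:bessel}, far and outer types
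contribute $o(\eps^2)$ to the means of $f(\beta V+\nu)$, $f'(\beta V+\nu)$ and
$f'(X)$. Hence $\E[F(\beta V+\nu)]=\lambda(\nu-\nu_0)+o(\eps)$. Also
$\Gamma_1=\E[F'(X)]$. Taylor's theorem and \eqref{eq:sup} show that the
earnings are at least
\begin{equation}\label{eq:B2}
\beta-\beta^2\Gamma_1-\beta^2\langle|tf''(X)|\rangle
+\tfrac3{16}\lambda\nu_0^2-o(\eps^2).
\end{equation}

\medskip\noindent\emph{Part III. The deviation at the second auction.}
Almost everywhere, $G(v,y)=wu_y(v)$. Here $u_y(v):=\sup_xx(v-F_y(x))$, and
$F_y$ is the smoothed second price after $Y=y$. The function $u_y$ is convex,
nonnegative and coercive. For almost every $v$, the second order is
$x=u_y'(v)$. The first-order condition $v=F_y(x)+xF_y'(x)$ gives
\[
u_y(v)=x^2k(v,y),\qquad k(v,y):=F_y'(x).
\]
It also shows that $x\ne0$ unless $v=F_y(0)$. A nonnegative function has zero
derivative at its zeros, so $u_y(v)$ and $k(v,y)$ are positive almost
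everywhere. Note that $\Gamma_2=\E[k(V,Y)]$.

Let $h_y$ equal $\sqrt{2u_y}$ to the right of a minimiser of $u_y$, and
$-\sqrt{2u_y}$ to its left. Then $h_y$ is nondecreasing, and $h_y'=(2k)^{-1/2}$
almost everywhere. Write $\E'$ for expectation under the deviation. Under it,
$Z:=(V-\lambda(Y-\nu))/c$ is standard normal and independent of $Y$, and
$\E'[u_Y(V)]$ is finite by optimality. Use
$u_y\ge\sqrt c\,Zh_y-cZ^2/2$ and $\E'[Zh_Y(V)]\ge c\,\E'[h_Y'(V)]$. With
$\rho:=2k(V,Y)/c$, we get
\[
\E'[u_Y(V)]\ge c\bigl(\E'[\rho^{-1/2}]-\tfrac12\bigr).
\]

Given the type, the law of $Y$ under the deviation has density
$L:=\exp(-tU-t^2/2)$ with respect to its equilibrium law. The
arithmetic--geometric mean inequality gives
\[
\tfrac23\E_*[L\rho^{-1/2}]+\tfrac13\E_*[\rho]\ge\E_*[L^{2/3}]=\exp(-t^2/9).
\]
By \eqref{eq:negl}, the deviation therefore earns at least
\begin{equation}\label{eq:B3}
wc-w\Gamma_2-\tfrac16wc\langle t^2\rangle-o(\eps^2)
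\end{equation}
at the second auction.

\medskip\noindent\emph{Part IV. Comparison.}
The equilibrium profit is $\Gamma_1+w\Gamma_2$, by Lemma~\ref{lem:account}. It
is at least the sum of \eqref{eq:B2} and \eqref{eq:B3}. With \eqref{eq:B1},
this gives
\begin{equation}\label{eq:B4}
\frac{\E[e^2]}{2\lambda c^2}+\tfrac3{16}\lambda\nu_0^2
\le\beta^2\langle|tf''(X)|\rangle+\tfrac16wc\langle t^2\rangle+o(\eps^2).
\end{equation}

Let $\Sigma:=\langle(\xi-\nu_0)^2\rangle$. By \eqref{eq:bessel},
$\lambda(\xi-\nu_0)=\bar e-(f(X)+\lambda\nu_0)$. On $\cN$, replacing $X$ by
$\beta V$ in $f$ or $f'$ costs at most $\eps^{1/50}|\xi|$. The standard normal
law conditioned on an interval satisfies the Poincar\'e inequality
$\operatorname{Var}(u)\le\E[(u')^2]$; see \cite{BL}. Applying it to
$u(v)=f(\beta v)$ gives
\[
\lambda^2\Sigma\le(1+\beta^2)\langle\bar e^2\rangle
+(1+\beta^{-2})\bigl\langle(f(X)+\lambda\nu_0)^2\bigr\rangle
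\le c^{-2}\bigl\langle\bar e^2+f'(X)^2\bigr\rangle+o(\eps^2).
\]
Since $\E[e]=0$, we also have $\langle\xi-\nu_0\rangle=o(\eps)$. Hence
$\langle t^2\rangle=\Sigma+\nu_0^2/16+o(\eps^2)$.

In \eqref{eq:B4}, use \eqref{eq:bessel} and
$\beta^2|tf''|\le(f'')^2/(4\lambda c^2)+\beta^4\lambda c^2t^2$. With
$\chi:=\beta^4\lambda c^2+wc/6$, we obtain
\[
\tfrac12\lambda\Sigma+\tfrac3{16}\lambda\nu_0^2
\le\chi\bigl(\Sigma+\tfrac1{16}\nu_0^2\bigr)+o(\eps^2).
\]
But
\[
\frac\lambda2-\chi=\frac{(1-2\theta)(3\theta^2+3\theta-1)}{6\lambda}>0
\qquad\text{for }\tfrac4{13}\le\theta<\tfrac12.
\]
So $\Sigma$ and $\nu_0^2$ are $o(\eps^2)$, and hence so are
$\langle\xi^2\rangle$ and $\langle t^2\rangle$. Then \eqref{eq:B4} and
Cauchy--Schwarz give $\E[e^2]=o(\eps^2)$. With \eqref{eq:negl}, we conclude
that $\eps^2=o(\eps^2)$, a contradiction.
\end{proof}

\end{document}
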